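\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\osc}{osc}

\title{On the critical variation of Riemann's function \\ and related Fourier series.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we determine all the nondecreasing functions $\psi$ for which Riemann's function $\sum n^{-2}\sin(\pi n^2x)$ has finite $\psi$-variation: they are those with $\int_0^1\psi(s)^3s^{-5}\,ds<\infty$. In particular its $4/3$-variation is infinite on every interval, which disproves a conjecture of Lind. We also show that the conjecture holds in a weak type form, that the plane curve traced by the complex series has zero $4/3$-dimensional Hausdorff measure, and that the graph has zero $5/4$-dimensional measure. The results are proved for fractional integrals of modular forms.
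\end{abstract}

\section{Introduction}\label{sec:intro}

The series
\begin{equation}\label{eq:riemann}
R(x)=\sum_{n\geq1}\frac{\sin(\pi n^2x)}{n^2}
\qquad\text{and}\qquad
\Phi(x)=\sum_{n\geq1}\frac{e^{\pi in^2x}}{n^2}
\end{equation}
are known as Riemann's function and its complex version. Their behavior at individual points is well understood. Hardy \cite{hardy} showed that $R$ has no derivative at any irrational number, Gerver \cite{gerver} found rationals at which it has one, and Duistermaat \cite{duistermaat} described it near every rational. Jaffard \cite{jaffard} then computed the H\"older exponent at the irrationals, which takes every value in $[1/2,3/4]$ and equals $3/4$ almost everywhere.

Less is known about the global size of the oscillations. The graph of $R$ has box dimension $5/4$, as proved by Chamizo and C\'ordoba \cite{chamizo_cordoba}. Eceizabarrena \cite{eceizabarrena} showed that the curve traced by $\Phi$ (with a linear term added) has Hausdorff dimension at most $4/3$. Recently Lind \cite{lind} proved that $R$ and $\Phi$ have finite $p$-variation when $p>4/3$ and infinite $p$-variation when $p<4/3$. He conjectured that the $4/3$-variation is finite.

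We show that this conjecture is false, and we find the exact condition that replaces it. If the power $s^p$ in the definition of the variation is replaced by an arbitrary nondecreasing function $\psi(s)$, then the variation of $R$ or $\Phi$ is finite if and only if
\begin{equation}\label{eq:riemann_test}
\int_0^1\frac{\psi(s)^3}{s^5}\,ds<\infty .
\end{equation}
Along partitions of vanishing mesh the variation is always zero or infinite. This contrasts with Brownian motion, for which Taylor \cite{taylor} found that $s^2/\log\log(1/s)$ gives a finite and positive value. It is closer to the almost everywhere growth of quadratic Weyl sums, which Fiedler, Jurkat and K\"orner \cite{fjk} showed to be governed by a convergence test.

We prove two other statements at the critical exponent. First, the largest number of non-overlapping intervals on which $R$ or $\Phi$ changes by at least $s$ has exact order $s^{-4/3}$, so the weak type version of Lind's conjecture is true. Second, the curve and the graph have Hausdorff measure zero in dimensions $4/3$ and $5/4$, respectively. The infinite variation is caused by the rationals where Jacobi's theta function is large, and the vanishing measure by those where it is small.

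The only property of the theta function that we use is its modularity. We therefore work with fractional integrals of modular forms, whose pointwise regularity was studied in \cite{chamizo,cpr,pastor}. From \cite{chamizo,pastor} we take the convergence of these series and an integral representation for them. Vitali's covering theorem is used to bound the variation from below, as in \cite{taylor,lind}, and the Diophantine input is a second moment argument of the kind employed by Sullivan \cite{sullivan}.

The paper is organized as follows. The definitions and the main theorems are in \S\ref{sec:results}, and \S\ref{sec:lemmas} collects some facts about cusps. In \S\ref{sec:weak} we bound the number of intervals with a large oscillation, and in \S\ref{sec:rationals} we estimate the oscillation near a rational number, uniformly in its denominator. The theorems on variation are proved in \S\ref{sec:variation} and the one on Hausdorff measure in \S\ref{sec:hausdorff}. We return to the functions \eqref{eq:riemann} in \S\ref{sec:riemann}.

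\section{Notation and main results}\label{sec:results}

We write $A\ll B$ or $A=O(B)$ when $|A|\leq CB$ for a constant $C$, and $A\asymp B$ when $A\ll B\ll A$. Lebesgue measure is denoted by $|\cdot|$ and $d$-dimensional Hausdorff measure by $\mathcal{H}^d$. The letter $J$ always stands for a compact interval of positive length. Fractions $a/q$ are in lowest terms with $q\geq1$, and complex powers are taken with the principal branch. The oscillation $\osc(F;I)$ of a function $F$ on an interval $I$ is the diameter of $F(I)$.

A \emph{gauge} is a nondecreasing function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$. No continuity, convexity or doubling condition is imposed. For a continuous function $F$ and $0<\delta\leq\infty$ we put
\[
V^\delta_\psi(F;J):=\sup\sum_{k}\psi\big(|F(x_k)-F(x_{k-1})|\big),
\]
where the supremum is over the partitions $x_0<\dots<x_n$ of $J$ with mesh at most $\delta$. The \emph{$\psi$-variation} of $F$, in the sense of Young \cite{young}, and the \emph{fine $\psi$-variation} are
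\[
V_\psi(F;J):=V^\infty_\psi(F;J),\qquad V^*_\psi(F;J):=\lim_{\delta\to0^+}V_\psi^\delta(F;J).
\]
The choice $\psi(s)=s^p$ gives the $p$-variation. We also denote by $N(F;J,s)$ the largest number of non-overlapping intervals $[x,x']\subset J$ with $|F(x')-F(x)|\geq s$.

Let $\Gamma$ be a subgroup of finite index in $\SL_2(\mathbb{Z})$ and let $f$ be a modular form of weight $r>0$ for $\Gamma$, with unimodular multipliers. Thus $f$ is holomorphic on the upper half-plane $\mathbb{H}$, and the functions
\[
f|_\gamma(z):=(cz+d)^{-r}f(\gamma z),\qquad \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\mathbb{Z}),
\]
have two properties. If $\gamma\in\Gamma$ then $f|_\gamma$ is a unimodular multiple of $f$. For every $\gamma$ there is an expansion $f|_\gamma(z)=\sum_{\lambda\geq0}b_\lambda e^{2\pi i\lambda z}$, where $\lambda$ runs over an arithmetic progression, which we assume to consist of rational numbers. The form is \emph{cuspidal} at $\gamma\infty\in\mathbb{Q}\cup\{\infty\}$ if this expansion has no constant term, a property which depends only on the $\Gamma$-orbit of $\gamma\infty$. It is a \emph{cusp form} if it is cuspidal everywhere.

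If $f(z)=\sum_{\lambda\geq0}a_\lambda e^{2\pi i\lambda z}$, its fractional integral of order $\alpha$ is
\[
f_\alpha(x):=\sum_{\lambda>0}\frac{a_\lambda}{\lambda^\alpha}\,e^{2\pi i\lambda x}.
\]
For $\alpha>r$ this series converges uniformly on $\mathbb{R}$ \cite[Proposition~3.1]{chamizo}, and by \cite[\S3]{pastor} its sum is
\begin{equation}\label{eq:integral}
f_\alpha(x)=C_\alpha\int_0^\infty y^{\alpha-1}\big(f(x+iy)-a_0\big)\,dy,
\end{equation}
where $C_\alpha>0$ is a constant and $a_0$ is the constant term of $f$, possibly zero.

From now on we assume that $f$ is \emph{not} a cusp form and that
\[
r<\alpha<1+r/2 .
\]
This forces $r<2$ and $\alpha<2$. We set
\[
H:=\alpha-\frac r2,\qquad p:=\frac1H,\qquad \nu:=\frac{2H}{r},
\]
so that $r/2<H<1$, $\nu>1$ and $p\nu=2/r$. By a \emph{real projection} of $f_\alpha$ we mean a function $\Re(\zeta f_\alpha)$ with $|\zeta|=1$. Riemann's function corresponds to $r=1/2$, $\alpha=1$, $p=4/3$ and $\nu=3$.

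\begin{theorem}[Integral test]\label{thm:test}
Let $F$ be $f_\alpha$ or one of its real projections, let $\psi$ be a gauge, and consider the integral
\begin{equation}\label{eq:test}
\int_0^1\left(\frac{\psi(s)}{s^{p}}\right)^{\nu}\frac{ds}{s}.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:test} converges then $V_\psi(F;J)<\infty$ and $V^*_\psi(F;J)=0$ for every $J$.
\item If \eqref{eq:test} diverges then $V_\psi(F;J)=V^*_\psi(F;J)=\infty$ for every $J$.
\end{enumerate}
\end{theorem}

In particular the $p$-variation is infinite. The opposite happens for cusp forms, since in that case $f_\alpha$ satisfies a uniform $H$-H\"older condition \cite[Theorem~1]{pastor}. In our setting a weak type estimate survives.

\begin{theorem}[Weak variation]\label{thm:weak}
Let $F$ be $f_\alpha$ or one of its real projections. For every $J$,
\[
N(F;J,s)\asymp s^{-p}\qquad(s\to0^+).
\]
\end{theorem}

It follows that $f_\alpha(J)$ can be covered by $O(s^{-p})$ discs of radius $s$, and hence has finite $\mathcal{H}^p$ measure. Coverings by sets of different sizes can do better.

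\begin{theorem}[Hausdorff measure]\label{thm:hausdorff}
Suppose in addition that $f$ is cuspidal at some point of $\mathbb{Q}\cup\{\infty\}$. Then:
\begin{enumerate}
\item $\mathcal{H}^p\big(f_\alpha(\mathbb{R})\big)=0$.
\item The graph of every real projection of $f_\alpha$ has zero $\mathcal{H}^{2-H}$ measure.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove lower bounds for Hausdorff dimensions, and we do not treat the limiting order $\alpha=1+r/2$, where $p=1$.
\end{remark}

In the proofs all constants may depend on $f$ and $\alpha$. They may also depend on $J$ when the statement involves $J$, unless we say otherwise.

\section{Preliminary lemmas}\label{sec:lemmas}

The size of $f$ at $z=x+iy$ is controlled by the height function
\[
Y(z):=\max_{\gamma\in\SL_2(\mathbb{Z})}\Im\gamma z=\max\Big\{y,\ \max_{a/q}\frac{y}{|qz-a|^2}\Big\}.
\]
We have $Y(z)\geq\sqrt3/2$, and if $\Im\gamma z\geq1$ then $Y(z)=\Im\gamma z$. If $d$ is the hyperbolic distance then, for every $\gamma$,
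\begin{equation}\label{eq:distance}
\Im\gamma z\leq e^{d(z,z')}\,\Im\gamma z',\qquad e^{d(z,z')}\leq2\cosh d(z,z')=2+\frac{|z-z'|^2}{\Im z\,\Im z'}.
\end{equation}
Hence $Y(z)\leq e^{d(z,z')}Y(z')$. On the Euclidean disc with center $z$ and radius $y/2$, both $\Im\gamma z$ and $Y$ stay within a factor $2$ of their values at the center.

The first lemma is the usual expansion at a cusp (\emph{cf.} \cite[\S3]{pastor}).

\begin{lemma}[Behavior at the cusps]\label{lem:cusps}
There are a constant $c>0$ and a finite set $\mathcal{G}$ of holomorphic functions on $\mathbb{H}$ with the following properties.
\begin{enumerate}
\item Each $g\in\mathcal{G}$ satisfies $g(w)=g(\infty)+O(e^{-c\Im w})$ for $\Im w\geq1/4$, where $g(\infty)$ is a constant.
\item If $\gamma\in\SL_2(\mathbb{Z})$ has bottom row $(q,-a)$ with $q\geq1$, then
\begin{equation}\label{eq:cusp}
f(z)=\mu\,(qz-a)^{-r}g(\gamma z)
\end{equation}
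for some $g\in\mathcal{G}$ and some constant $\mu$ with $|\mu|=1$. Moreover $g(\infty)=0$ if and only if $f$ is cuspidal at $a/q$.
\end{enumerate}
Furthermore, for $k=0,1,2$ and all $z\in\mathbb{H}$,
\begin{equation}\label{eq:size}
f^{(k)}(z)\ll y^{-k-r/2}\,Y(z)^{r/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_m$ represent the cosets in $\Gamma\backslash\SL_2(\mathbb{Z})$ and take $\mathcal{G}=\{f|_{\gamma_i}\}$. Part 1 follows from the Fourier expansions. Given $\gamma$, choose $i$ with $\gamma^{-1}\in\Gamma\gamma_i$ and put $g=f|_{\gamma_i}$. Since $y^{r/2}|f(z)|$ is $\Gamma$-invariant,
\begin{equation}\label{eq:invariant}
y^{r/2}|f(z)|=(\Im\gamma z)^{r/2}|g(\gamma z)|.
\end{equation}
Thus $f(z)$ and $(qz-a)^{-r}g(\gamma z)$ are holomorphic functions with the same modulus, which gives \eqref{eq:cusp}. The point $a/q=\gamma^{-1}\infty$ is $\Gamma$-equivalent to $\gamma_i\infty$, and this completes part 2.

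Taking in \eqref{eq:invariant} a matrix $\gamma$ with $\Im\gamma z=Y(z)$ we obtain \eqref{eq:size} for $k=0$. Cauchy's estimate on the disc of radius $y/2$ gives the other cases.
\end{proof}

The next two lemmas concern the distribution of the rationals in one $\Gamma$-orbit.

\begin{lemma}\label{lem:orbit}
There is an integer $K\geq2$, depending only on $\Gamma$, with the following property. For every $\mathfrak{a}\in\mathbb{Q}\cup\{\infty\}$, every $J$ and every large enough integer $Q$, the interval $J$ contains at least $|J|Q^2/4$ fractions $a/q\in\Gamma\mathfrak{a}$ with $Q<q\leq KQ$.
\end{lemma}

\begin{proof}
The matrices $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $U=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ generate $\SL_2(\mathbb{Z})$, and right multiplication by either of them is a permutation of the finite set $\Gamma\backslash\SL_2(\mathbb{Z})$. Therefore any coset can be sent to any other by a word of bounded length in $T$ and $U$, without inverses.

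Fix $\gamma_{\mathfrak{a}}\in\SL_2(\mathbb{Z})$ with $\gamma_\mathfrak{a}\infty=\mathfrak{a}$. Let $a_2/q_2<a_1/q_1$ be consecutive Farey fractions of order $Q$, so that $\gamma=\left(\begin{smallmatrix}a_1&a_2\\q_1&q_2\end{smallmatrix}\right)\in\SL_2(\mathbb{Z})$ and $q_1+q_2>Q$. Choose a word $W$ as above with $\gamma TUW\in\Gamma\gamma_\mathfrak{a}$. The entries $m,n$ of the first column of $TUW$ are positive and bounded. Then
\[
\gamma TUW\infty=\frac{ma_1+na_2}{mq_1+nq_2}
\]
is a reduced fraction in $\Gamma\mathfrak{a}$, it lies strictly between the two Farey fractions, and its denominator is in $(Q,(m+n)Q]$. It remains to recall that the number of Farey fractions of order $Q$ in $J$ is asymptotic to $3|J|Q^2/\pi^2$, and that $3/\pi^2>1/4$.
\end{proof}

For the rest of the paper we write $Q_n:=K^n$.

\begin{lemma}\label{lem:limsup}
For each large $n$ let $\mathcal{R}_n$ be a set of at least $|J|Q_n^2/8$ fractions in $J$ with denominators in $(Q_n,Q_{n+1}]$. Let $0\leq h_n\leq\frac12Q_{n+1}^{-2}$ satisfy $\sum_nQ_n^2h_n=\infty$, and put
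\[
E_n:=\bigcup_{x\in\mathcal{R}_n}[x-h_n,x+h_n].
\]
Then $|\limsup E_n|\geq|J|/(16K^2)$.
\end{lemma}

\begin{proof}
Distinct fractions with denominators at most $Q_{n+1}$ are at least $Q_{n+1}^{-2}$ apart. Hence $|E_n|=2h_n\#\mathcal{R}_n\geq|J|Q_n^2h_n/4$, and $\sum|E_n|=\infty$.

Let $m<n$ and $x\in\mathcal{R}_m$. The set $\mathcal{R}_n\cup\{x\}$ is $Q_{n+1}^{-2}$-separated and $x\notin\mathcal{R}_n$. So at most $4\max(h_m,h_n)Q_{n+1}^2$ points of $\mathcal{R}_n$ lie within $h_m+h_n$ of $x$. Each of them produces an overlap of length at most $2\min(h_m,h_n)$. It follows that
\[
|E_m\cap E_n|\leq8h_mh_nQ_{n+1}^2\,\#\mathcal{R}_m\leq\frac{16K^2}{|J|}\,|E_m|\,|E_n|.
\]
We conclude by the divergence form of the Borel--Cantelli lemma \cite[Lemma~2.3]{harman}: in a space of finite measure, $\sum|E_n|=\infty$ implies
\[
|\limsup E_n|\geq\limsup_{N\to\infty}\frac{\big(\sum_{n\leq N}|E_n|\big)^2}{\sum_{m,n\leq N}|E_m\cap E_n|}.\qedhere
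\]
\end{proof}

\section{A weak type estimate for the oscillation}\label{sec:weak}

By \eqref{eq:integral}, the oscillation of $f_\alpha$ on an interval depends on the values of $Y$ in the whole vertical strip above it. We gather them in one maximal function. Fix numbers $\sigma$ and $\rho$ with
\[
1<\sigma<\nu,\qquad 0<\rho<\frac{2(1-H)}{r},
\]
and for $0<h\leq1$ define
\[
w_h(y):=\min\big\{(y/h)^\sigma,(h/y)^\rho\big\},\qquad
M_h(x):=\sup_{\substack{|u-x|\leq h\\0<y\leq1}}w_h(y)\,Y(u+iy).
\]
The function $M_h$ is lower semicontinuous and $M_h\geq\sqrt3/2$.

\begin{lemma}\label{lem:osc}
For $x\in\mathbb{R}$ and $0<h\leq1$,
\[
\osc\big(f_\alpha;[x-h,x+h]\big)\ll h^HM_h(x)^{r/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:integral},
\begin{equation}\label{eq:increment}
f_\alpha(u)-f_\alpha(u')=C_\alpha\int_0^\infty y^{\alpha-1}\big(f(u+iy)-f(u'+iy)\big)\,dy.
\end{equation}
Let $u,u'\in[x-h,x+h]$. For $y\leq h$ we apply \eqref{eq:size} with $k=0$, and for $h\leq y\leq1$ with $k=1$. For $y\geq1$ the derivative $f'$ decays exponentially. Therefore \eqref{eq:increment} is
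\[
\ll M_h(x)^{r/2}\left(\int_0^hy^{H-1}\Big(\frac hy\Big)^{\sigma r/2}dy+h\int_h^1y^{H-2}\Big(\frac yh\Big)^{\rho r/2}dy\right)+h.
\]
Since $\sigma r/2<H$ and $\rho r/2<1-H$, the expression in parentheses is $O(h^H)$. Also $h\leq h^H$.
\end{proof}

\begin{lemma}\label{lem:maximal}
For $t>0$ let $\Omega(h,t):=\{x\in J:M_h(x)>t\}$. Then:
\begin{enumerate}
\item $|\Omega(h,t)|\ll1/t$, uniformly for $0<h\leq1$.
\item $\limsup_{h\to0^+}|\Omega(h,t)|\leq C|J|/t$, where $C$ is independent of $J$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are trivial for $t\leq1$, so let $t>1$. For $l\geq0$ put $y_l=2^{-l}$ and $\beta_l=w_h(y_l)/t\leq1$.

If $x\in\Omega(h,t)$ there is a point $z=u+iy$ with $|u-x|\leq h$, $y\leq1$ and $Y(z)>t/w_h(y)$. As $Y(z)>1\geq y$, some fraction $a/q$ satisfies $|qz-a|^2<y\,w_h(y)/t$. Choosing $l$ with $y_l/2<y\leq y_l$ we get $|qz-a|^2\ll y_l\beta_l$. The imaginary and real parts give
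\begin{equation}\label{eq:cover}
q\ll(\beta_l/y_l)^{1/2},\qquad\Big|x-\frac aq\Big|\ll h+\frac{(y_l\beta_l)^{1/2}}{q}.
\end{equation}
So $\Omega(h,t)$ is covered by the intervals \eqref{eq:cover}. Note that
\begin{equation}\label{eq:sum_q}
\sum_{1\leq q\ll(\beta_l/y_l)^{1/2}}q\left(h+\frac{(y_l\beta_l)^{1/2}}{q}\right)\ll\frac{w_h(y_l)}{t}\Big(1+\frac h{y_l}\Big).
\end{equation}
Because $\sigma>1$ and $\rho>0$, the sum of the right hand side over $l$ is $O(1/t)$. None of the constants so far depends on $J$.

1) The radii in \eqref{eq:cover} are bounded, so for each $q$ only $O(q)$ numerators give intervals which meet $J$. Now sum \eqref{eq:sum_q} over $l$.

2) By the same count, the indices with $y_l>h^{1/2}$ contribute $O(h^{\rho/2})$. For the other indices all the radii are $O(h^{1/4})$, and thus smaller than $|J|$ when $h$ is small. Only finitely many fractions with $q<1/|J|$ lie within $|J|$ of $J$, and the union of their intervals has measure $O(h^{1/4})$. For $q\geq1/|J|$ at most $4q|J|$ numerators occur, and by \eqref{eq:sum_q} these contribute at most $C|J|/t$.
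\end{proof}

\begin{proposition}\label{prop:count}
Let $0<h\leq1$ and $s>0$. A family of non-overlapping intervals $I\subset J$ with $|I|\leq h$ and $\osc(f_\alpha;I)\geq s$ has $O\big(h^{\nu-1}s^{-p\nu}\big)$ members.
\end{proposition}

\begin{proof}
Let $h'=2^{-l}h$ with $l\geq0$, and consider the intervals of the family with $h'/2<|I|\leq h'$. By lemma~\ref{lem:osc}, every point $x$ of such an interval satisfies
\[
M_{h'}(x)\gg\big(s/(h')^H\big)^{2/r}=s^{p\nu}(h')^{-\nu}.
\]
By part 1 of lemma~\ref{lem:maximal} their total length is $O\big((h')^\nu s^{-p\nu}\big)$, so their number is $O\big((h')^{\nu-1}s^{-p\nu}\big)$. We may sum over $l$ because $\nu>1$.
\end{proof}

\section{Oscillation near rational points}\label{sec:rationals}

We now look at intervals $I$ centered at $a/q$ which are short compared with $q^{-2}$. The oscillation on $I$ is much larger than $|I|^H$ if $f$ is not cuspidal at $a/q$, and usually much smaller if it is.

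\begin{proposition}[Non-cuspidal rationals]\label{prop:large}
There is a constant $0<c_0\leq1/2$ such that the following holds. If $f$ is not cuspidal at $x_0=a/q$, if $0<h\leq c_0q^{-2}$, and if $F$ is $f_\alpha$ or one of its real projections, then
\[
\osc\big(F;[x_0-h,x_0+h]\big)\geq c_0\,q^{-r}h^{\alpha-r}.
\]
\end{proposition}

\begin{proof}
It is enough to treat $F=\Re(\zeta f_\alpha)$. Suppose $q^2h\leq1$. With the notation of \eqref{eq:cusp}, put
\[
G(z):=\mu^{-1}(qh)^rf(x_0+hz)=z^{-r}g\big(\gamma(x_0+hz)\big).
\]
We have $\Im\gamma(x_0+hz)=\Im z/(q^2h|z|^2)$. So, for each fixed $z\in\mathbb{H}$,
\begin{equation}\label{eq:limit}
G(z)-g(\infty)z^{-r}\longrightarrow0\qquad(q^2h\to0),
\end{equation}
uniformly in $a/q$. Here $g(\infty)$ belongs to a finite set of nonzero numbers.

To dominate $G$, observe that $Y(x_0+ih)=1/(q^2h)$. If $z=u+iv$ with $|u|\leq1$, then \eqref{eq:distance} gives $Y(x_0+hz)\leq(v+2/v)/(q^2h)$. By \eqref{eq:size},
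\begin{equation}\label{eq:dominate}
G^{(k)}(u+iv)\ll v^{-k}(1+v^{-r})\qquad(|u|\leq1,\ k=0,2).
\end{equation}

Consider the second differences
\[
D_\pm:=f_\alpha(x_0\pm h)-2f_\alpha(x_0\pm h/2)+f_\alpha(x_0).
\]
By \eqref{eq:integral} we have $D_\pm=C_\alpha\mu\,q^{-r}h^{\alpha-r}S_\pm$, where
\[
S_\pm:=\int_0^\infty v^{\alpha-1}\Big(G(\pm1+iv)-2G\big(\pm\tfrac12+iv\big)+G(iv)\Big)\,dv.
\]
By \eqref{eq:dominate} the integrand is $O(v^{\alpha-r-1})$ for $v\leq1$ and $O(v^{\alpha-3})$ for $v\geq1$. These bounds are integrable since $r<\alpha<2$. Using \eqref{eq:limit}, dominated convergence and $u+iv=i(v-iu)$, we obtain
\[
S_\pm=g(\infty)\,i^{-r}\Lambda(\mp i)+o(1)\qquad(q^2h\to0),
\]
uniformly in $a/q$, where
\[
\Lambda(w):=\int_0^\infty v^{\alpha-1}\Big((v+w)^{-r}-2(v+w/2)^{-r}+v^{-r}\Big)\,dv.
\]
The function $\Lambda$ is holomorphic on $\mathbb{C}\setminus(-\infty,0]$. A change of variables shows that $\Lambda(w)=\Lambda(1)w^{\alpha-r}$ for $w>0$, and hence for all $w$ in this domain. Moreover $\Lambda(1)>0$, because $v^{-r}$ is strictly convex.

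The nonzero numbers $\Lambda(i)$ and $\Lambda(-i)$ therefore form an angle $\pi(\alpha-r)$, which lies strictly between $0$ and $\pi$. Consequently $\max_\pm|\Re(\xi\Lambda(\mp i))|\gg1$ uniformly for $|\xi|=1$. It follows that
\[
\max_\pm|\Re(\zeta D_\pm)|\gg q^{-r}h^{\alpha-r}
\]
when $q^2h$ is small enough. The left hand side is at most twice the oscillation of $F$ on $[x_0-h,x_0+h]$.
\end{proof}

Given $B\geq1$, we say that the fraction $a/q$ is \emph{$B$-regular} if
\[
Y(a/q+iy)\leq B\,(q^2y)^\rho\qquad\text{for all }q^{-2}\leq y\leq1.
\]

\begin{proposition}[Cuspidal rationals]\label{prop:small}
Suppose that $f$ is cuspidal at $x_0=a/q$ and that $x_0$ is $B$-regular. Let $0<\tau\leq1$ and $I=[x_0-\tau q^{-2},x_0+\tau q^{-2}]$. Then
\[
\osc(f_\alpha;I)\ll\big(B^{r/2}\tau^{1-H}+\tau^H\big)|I|^H.
\]
\end{proposition}

\begin{proof}
Write $\ell=q^{-2}$, and let $\gamma$ and $g$ be as in \eqref{eq:cusp}. Since $g(\infty)=0$, identity \eqref{eq:invariant} gives
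\begin{equation}\label{eq:decay}
y^{r/2}f(z)\ll(\Im\gamma z)^{-1}\qquad\text{whenever }\Im\gamma z\geq1/4.
\end{equation}
For $z=u+iy$ with $u\in I$ we have
\begin{equation}\label{eq:horoball}
\Im\gamma z=\frac{\ell y}{|z-x_0|^2}\geq\frac12\min\Big\{\frac{y}{\tau^2\ell},\frac{\ell}{y}\Big\}.
\end{equation}
We take $u,u'\in I$ in \eqref{eq:increment} and split the integral into four ranges.

\emph{The range $y\geq\ell$.} Here $Y(u+iy)\ll Y(x_0+iy)$ for $u\in I$, by \eqref{eq:distance}. Using \eqref{eq:size} with $k=1$ and the regularity of $x_0$, the contribution is
\[
\ll\tau\ell\left(B^{r/2}\int_\ell^1y^{H-2}\Big(\frac y\ell\Big)^{\rho r/2}dy+1\right)\ll B^{r/2}\tau\ell^H.
\]

\emph{The range $\tau\ell\leq y\leq\ell$.} By \eqref{eq:horoball}, on the disc with center $z$ and radius $y/2$ we have $\Im\gamma z'\geq\ell/(4y)\geq1/4$. So \eqref{eq:decay} and Cauchy's estimate give $f'(z)\ll y^{-r/2}/\ell$. The contribution is $\ll\tau\int_0^\ell y^{H-1}dy\ll\tau\ell^H$.

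\emph{The range $y_0\leq y\leq\tau\ell$, where $y_0:=\tau^2\ell$.} By \eqref{eq:decay} and \eqref{eq:horoball} we have $f(z)\ll y_0\,y^{-r/2-1}$. The contribution is $\ll y_0\int_{y_0}^\infty y^{H-2}dy\ll y_0^H$.

\emph{The range $y\leq y_0$.} We claim that $y^{r/2}f(z)\ll(y_0/y)^{r/2}$. Choose $\gamma'$ with $\Im\gamma'z=Y(z)$. If $\gamma'x_0=\infty$ then $\Im\gamma z=Y(z)\geq\sqrt3/2$, and the claim follows from \eqref{eq:decay}. Otherwise $\gamma'\gamma^{-1}$ has a nonzero bottom-left entry. At the point $z_0=u+iy_0$ we then have $\Im\gamma'z_0\leq1/\Im\gamma z_0\leq2$, by \eqref{eq:horoball}. Since $e^{d(z,z_0)}=y_0/y$, we get $Y(z)\leq2y_0/y$, and the claim follows from \eqref{eq:size}. As $H>r/2$, this range also contributes $O(y_0^H)$.

Altogether $\osc(f_\alpha;I)\ll(B^{r/2}\tau+\tau^{2H})\ell^H$, and $|I|=2\tau\ell$.
\end{proof}

\section{Variation theorems}\label{sec:variation}

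Given a gauge $\psi$, put $\varepsilon_j:=2^{jp}\psi(2^{-j})$ for $j\geq1$. Since $\psi$ is monotone, the integral \eqref{eq:test} converges if and only if $\sum_j\varepsilon_j^\nu$ does. We call $|F(x')-F(x)|$ the increment of $F$ on $[x,x']$. It never exceeds the oscillation of $f_\alpha$ on that interval.

\begin{proof}[Proof of theorem~\ref{thm:test}]
1) Fix $0<\eta\leq1$ and put $h_j=\varepsilon_j2^{-jp}/\eta$. Let $j_0$ be so large that $h_j\leq1$ for $j\geq j_0$. Consider any partition of $J$. An interval $I$ of the partition whose increment lies in $(2^{-j-1},2^{-j}]$, with $j\geq j_0$, contributes at most $\psi(2^{-j})=\eta h_j$. If $|I|>h_j$ this is at most $\eta|I|$. By proposition~\ref{prop:count}, the intervals of this kind with $|I|\leq h_j$ contribute in total
\[
\ll\eta h_j\cdot h_j^{\nu-1}2^{jp\nu}=\eta^{1-\nu}\varepsilon_j^\nu.
\]
Hence all the intervals with increment at most $2^{-j_0}$ contribute no more than
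\begin{equation}\label{eq:upper}
\eta|J|+O\Big(\eta^{1-\nu}\sum_{j\geq j_0}\varepsilon_j^\nu\Big).
\end{equation}
By uniform continuity the lengths of the remaining intervals are bounded below. Their number is therefore bounded, and each contributes at most $\psi(\osc(F;J))$. This proves that $V_\psi(F;J)<\infty$.

If the mesh is small enough there are no remaining intervals, so \eqref{eq:upper} is a bound for $V^*_\psi(F;J)$. Letting $j_0\to\infty$ and then $\eta\to0$ we obtain $V_\psi^*(F;J)=0$.

2) Let $0<\tau<1$ be so small that $c_0^{2/r}\tau^\nu\leq c_0$, where $c_0$ is the constant of proposition~\ref{prop:large}. Put
\[
\delta_j:=\tau\min(\varepsilon_j,1),\qquad\ell_j:=\delta_j2^{-jp}.
\]
We keep only the indices $j$ with $\delta_j>j^{-2}$. The series $\sum\delta_j^\nu$ over these indices still diverges. Define $X_j>0$ by
\begin{equation}\label{eq:Xj}
c_0X_j^{-r}\ell_j^{\alpha-r}=2^{-j}.
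\end{equation}
Since $2(\alpha-r)/r+1=\nu$ and $2/r=p\nu$, we have
\begin{equation}\label{eq:Xj_measure}
X_j^2\ell_j=c_0^{2/r}\delta_j^\nu\leq c_0.
\end{equation}
In particular $X_j^2=c_0^{2/r}\delta_j^{\nu-1}2^{jp}\to\infty$.

Let $A_n$ be the finite set of kept indices with $Q_{n+1}\leq X_j<Q_{n+2}$. Define $h_n:=\max_{j\in A_n}\ell_j$, with $h_n=0$ if $A_n$ is empty. By \eqref{eq:Xj_measure}, $h_n\leq c_0Q_{n+1}^{-2}$. By \eqref{eq:Xj}, every $j\in A_n$ satisfies $\ell_j\asymp(2^{-j}Q_n^r)^{1/(\alpha-r)}$, so comparison with a geometric series gives $\sum_{j\in A_n}\ell_j\ll h_n$. Therefore
\[
\sum_nQ_n^2h_n\gg\sum_n\sum_{j\in A_n}X_j^2\ell_j=\infty.
\]

As $f$ is not a cusp form, lemma~\ref{lem:orbit} provides, for all large $n$, a set $\mathcal{R}_n$ of at least $|J|Q_n^2/4$ non-cuspidal fractions in $J$ with denominators in $(Q_n,Q_{n+1}]$. Let $\mathcal{V}$ be the family of the intervals $I=[x-h_n,x+h_n]$ with $x\in\mathcal{R}_n$ and $h_n>0$. For such an interval, $h_n=\ell_j$ for some $j\in A_n$, and the denominator of $x$ is at most $X_j$. Proposition~\ref{prop:large} and \eqref{eq:Xj} give $\osc(F;I)\geq2^{-j}$. Thus
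\begin{equation}\label{eq:gain}
\psi\big(\osc(F;I)\big)\geq\varepsilon_j2^{-jp}\geq\frac{\ell_j}{\tau}=\frac{|I|}{2\tau}\qquad(I\in\mathcal{V}).
\end{equation}

By lemma~\ref{lem:limsup}, the interior points of $J$ which lie in arbitrarily short members of $\mathcal{V}$ form a set of measure at least $|J|/(16K^2)$. Given $\delta>0$, Vitali's covering theorem yields finitely many disjoint intervals in $\mathcal{V}$, contained in $J$ and shorter than $\delta$, with total length at least $|J|/(32K^2)$. In each of them choose two points at which the oscillation of $F$ is attained. Complete these points to a partition of $J$ with mesh at most $\delta$, without inserting any point between the two members of a pair. By \eqref{eq:gain},
\[
V^\delta_\psi(F;J)\geq\frac{|J|}{64K^2\tau}.
\]
Since $\tau$ can be arbitrarily small, $V_\psi^\delta(F;J)=\infty$ for every $\delta$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:weak}]
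Let $s\leq1$ and consider non-overlapping subintervals of $J$ with increment at least $s$. At most $|J|s^{-p}$ of them are longer than $s^p$. By proposition~\ref{prop:count}, the number of the others is $O\big(s^{p(\nu-1)}s^{-p\nu}\big)=O(s^{-p})$.

For the lower bound let $Q$ be large and $h=c_0(KQ)^{-2}$. Take the intervals of radius $h$ centered at the non-cuspidal fractions given by lemma~\ref{lem:orbit}. They do not overlap, so at least $|J|Q^2/4-2$ of them are contained in $J$. By proposition~\ref{prop:large}, each contains a subinterval with increment $\gg Q^{-r-2(\alpha-r)}=Q^{-2H}$. This is at least $s$ if $Q$ is the integer part of a small enough constant multiple of $s^{-p/2}$.
\end{proof}

\section{Hausdorff measure}\label{sec:hausdorff}

We say that a compact interval $I$ is \emph{$\eta$-flat} if $\osc(f_\alpha;I)\leq\eta|I|^H$.

\begin{lemma}\label{lem:flat}
Under the hypothesis of theorem~\ref{thm:hausdorff}, for every $\eta>0$ almost every real number lies in arbitrarily short $\eta$-flat intervals of positive length.
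\end{lemma}

\begin{proof}
Fix $J$. For large $n$, lemma~\ref{lem:orbit} gives at least $|J|Q_n^2/4$ cuspidal fractions in $J$ with denominators in $(Q_n,Q_{n+1}]$. We first show that at least $|J|Q_n^2/8$ of them are $B$-regular, for some $B$ independent of $J$.

Put $\ell_n=Q_{n+1}^{-2}$. If one of these fractions $a/q$ is not $B$-regular, then $Y(a/q+iy)>B(q^2y)^\rho$ for some $y$ with $\ell_n\leq y\leq1$. Hence
\[
M_{\ell_n}(x)>B(q^2\ell_n)^\rho\geq BK^{-2\rho}\qquad\text{for }|x-a/q|\leq\ell_n/2.
\]
These intervals do not overlap, and at least half of each lies in $J$ when $n$ is large. By part 2 of lemma~\ref{lem:maximal}, for large $n$ their number is at most $4CK^{2\rho}|J|/(B\ell_n)$. This is at most $|J|Q_n^2/8$ if we take $B=\max(1,32CK^{2+2\rho})$.

Let $\mathcal{R}_n$ consist of the $B$-regular fractions among those above, and let $h_n=\tau\ell_n$ with $0<\tau\leq1/2$. For $a/q\in\mathcal{R}_n$ we have $q^2h_n\leq\tau$. By proposition~\ref{prop:small} we can therefore choose $\tau$ so that all the intervals $[x-h_n,x+h_n]$ with $x\in\mathcal{R}_n$ are $\eta$-flat. Since $Q_n^2h_n$ is a positive constant, lemma~\ref{lem:limsup} gives a measurable subset of $J$, of measure at least $|J|/(16K^2)$, whose points lie in infinitely many of these intervals.

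Take the union of these subsets over all $J$ with rational endpoints. Its complement has no density points, so it is null.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:hausdorff}]
It suffices to consider the image and the graph over a fixed interval $J$. Let $0<\eta,\delta<1$. By lemma~\ref{lem:flat} and Vitali's theorem there are disjoint $\eta$-flat intervals $I_1,\dots,I_m\subset J$, each shorter than $\delta$, which cover $J$ except for a set of measure less than $\delta$.

The uncovered set is a finite union of intervals. For $h$ small enough it is therefore covered by $N\leq2\delta/h$ non-overlapping subintervals of $J$ of length at most $h$. Let $o_1\geq\dots\geq o_N$ be the oscillations of $f_\alpha$ on them. Proposition~\ref{prop:count} gives $k\,o_k^{p\nu}\ll h^{\nu-1}$, that is,
\[
o_k\ll h^H(kh)^{-r/2}.
\]
Since $pr/2=1/\nu<1$ and $r/2<1$, summing over $k\leq2\delta/h$ we obtain
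\begin{equation}\label{eq:leftover}
\sum_ko_k^p\ll\delta^{1-1/\nu},\qquad h^{1-H}\sum_ko_k\ll\delta^{1-r/2}.
\end{equation}

1) The images of all these intervals cover $f_\alpha(J)$. By \eqref{eq:leftover}, the sum of the $p$-th powers of their diameters is at most $\eta^p|J|+O(\delta^{1-1/\nu})$. This is arbitrarily small, so $\mathcal{H}^p(f_\alpha(J))=0$.

2) Over an interval of length at most $\ell$ on which $f_\alpha$ has oscillation $o$, the graph of a real projection is covered by at most $o/\ell+1$ squares of side $\ell$. The $(2-H)$-th powers of their sides add up to at most $\ell^{1-H}o+\ell^{2-H}$. We use this with $\ell=|I_k|$ for the flat intervals and with $\ell=h$ for the others. By \eqref{eq:leftover} the total is at most
\[
\eta|J|+\delta^{1-H}|J|+O(\delta^{1-r/2})+2\delta,
\]
which is again arbitrarily small.
\end{proof}

\section{Riemann's function}\label{sec:riemann}

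Jacobi's function $\theta(z)=\sum_{n\in\mathbb{Z}}e^{\pi in^2z}$ is a modular form of weight $1/2$ for a subgroup of index $3$ in $\SL_2(\mathbb{Z})$. It is cuspidal at $1$ and not at $\infty$ (see \cite{duistermaat}). Its fractional integrals are
\[
\theta_\alpha(x)=2^{\alpha+1}\sum_{n\geq1}\frac{e^{\pi in^2x}}{n^{2\alpha}}.
\]
Our three theorems apply to them for $1/2<\alpha<5/4$, with $p=4/(4\alpha-1)$ and $\nu=4\alpha-1$. Since $\Phi=\theta_1/4$ and $R=\Im\Phi$, and constant factors do not affect the convergence of \eqref{eq:test}, the case $\alpha=1$ reads as follows.

\begin{corollary}\label{cor:riemann}
Let $F$ be $R$ or $\Phi$.
\begin{enumerate}
\item A gauge $\psi$ satisfies $V_\psi(F;J)<\infty$ if and only if \eqref{eq:riemann_test} holds. In particular $F$ has infinite $4/3$-variation on every interval.
\item $N(F;J,s)\asymp s^{-4/3}$ as $s\to0^+$.
\item The curve $\Phi(\mathbb{R})$ has zero $\mathcal{H}^{4/3}$ measure, and the graph of $R$ has zero $\mathcal{H}^{5/4}$ measure.
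\end{enumerate}
\end{corollary}

For example, a gauge which near $0$ equals either
\[
\frac{s^{4/3}}{(\log\frac1s)^{b}}\qquad\text{or}\qquad\frac{s^{4/3}}{(\log\frac1s)^{1/3}(\log\log\frac1s)^{b}}
\]
gives finite variation exactly when $b>1/3$.

The function $\Phi$ is no better than $1/2$-H\"older in its own variable. The integral test tells us how much can be gained by traversing its curve at a different speed.

\begin{corollary}\label{cor:param}
Let $b\in\mathbb{R}$. There is a continuous nondecreasing surjection $\phi:[0,1]\to[0,2]$ such that $\Phi\circ\phi$ has modulus of continuity $O\big(t^{3/4}(\log\frac1t)^b\big)$ as $t\to0^+$ if and only if $b>1/4$.
\end{corollary}

\begin{proof}
Let $\omega$ be an increasing homeomorphism of $[0,\infty)$ which near $0$ is a constant multiple of $t^{3/4}(\log\frac1t)^b$, and let $\psi=\omega^{-1}$. Near $0$ we have $\psi(s)\asymp s^{4/3}(\log\frac1s)^{-4b/3}$, so \eqref{eq:riemann_test} holds exactly when $b>1/4$.

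If $\phi$ exists, then $|\Phi(\phi(t))-\Phi(\phi(t'))|\leq\omega(|t-t'|)$ for all $t,t'$ and a suitable $\omega$ of this form. This gives $V_\psi(\Phi;[0,2])\leq1$, and so $b>1/4$.

Conversely, let $b>1/4$. The function $L(x)=x+V_\psi(\Phi;[0,x])$ is finite and strictly increasing on $[0,2]$, and
\[
\psi\big(|\Phi(x')-\Phi(x)|\big)\leq L(x')-L(x)\qquad(x<x').
\]
Its generalized inverse $\phi(t)=\sup\{x\in[0,2]:L(x)\leq t\}$ is a continuous nondecreasing surjection from $[0,L(2)]$ to $[0,2]$. If $\phi(t)<x<x'<\phi(t')$ then $L(x')-L(x)\leq t'-t$. By continuity, $|\Phi(\phi(t'))-\Phi(\phi(t))|\leq\omega(t'-t)$. It remains to rescale $[0,L(2)]$ to $[0,1]$.
\end{proof}

\begin{remark}
The curve studied in \cite{eceizabarrena} is, after affine changes of the variable and of the values, that of $\Phi$ plus a linear function. Adding a Lipschitz function to $f_\alpha$ changes the oscillation on an interval $I$ by $O(|I|)=o(|I|^H)$. This does not affect lemmas~\ref{lem:osc} and \ref{lem:flat}. Proposition~\ref{prop:large} also remains true with a smaller $c_0$, because $q^{-r}h^{\alpha-r}\geq h^H$ there. Hence theorems~\ref{thm:test}, \ref{thm:weak} and \ref{thm:hausdorff} hold for that curve as well.
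\end{remark}

\end{document}
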